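\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\columnwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\par\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\vin}{\mathrm{in}}
\newcommand{\vout}{\mathrm{out}}
\DeclareMathOperator{\ord}{ord}

\title{Euclidean $k$-Connectivity in the Time of Euclidean TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

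\begin{document}
\maketitle

\begin{abstract}
The \emph{Euclidean $k$-Connectivity} problem asks for a shortest $k$-vertex-connected, or $k$-edge-connected, graph on $n$ given points in $\RR^d$. The approximation scheme of Czumaj and Lingas for this problem is more than twenty-five years old, and for $k\ge3$ its running time is doubly exponential in $1/\eps$.

Our main result is a randomized $(1+\eps)$-approximation that runs in time $2^{k^{O(1)}/\eps^{d-1}}n+O(n\log n)$ for every fixed $d$. For fixed $k$, this is the dependence on $\eps$ that Kisfaludi-Bak, Nederlof and W\k{e}grzycki obtained for Euclidean TSP. We also solve the problem exactly, for fixed $k$ and $d$, in randomized time $2^{O(n^{1-1/d})}$.

Both algorithms can enforce prescribed vertex degrees, and in this form they contain Euclidean TSP as a special case. They rest on a switching lemma for $k$-connected graphs of bounded degree, and on a certificate of $k$-connectivity that consists of local linear equations.
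\end{abstract}

\section{Introduction}
\textsc{Euclidean TSP} is the standard test case for geometric optimization: given $n$ points in $\RR^d$, find a shortest tour through them.\footnote{Throughout, $d\ge2$ is fixed and hidden constants may depend on it. We use the real RAM with square roots.} Arora~\cite{Arora} and Mitchell~\cite{Mitchell} gave the first approximation schemes, and Rao and Smith~\cite{RS} made them faster by means of spanners. Kisfaludi-Bak, Nederlof and W\k{e}grzycki~\cite{KNW} reached the running time $2^{O(1/\eps^{d-1})}n\log n$, and M\"omke and Zhou~\cite{MZ} removed the logarithm. On the exact side, de Berg, Bodlaender, Kisfaludi-Bak and Kolay~\cite{BBKK} solved the problem in time $2^{O(n^{1-1/d})}$.

These algorithms use two properties of tours. A tour that crosses a small region many times can be \emph{patched} cheaply so that it crosses only a few times. Moreover, among all partial tours with $b$ loose ends it suffices to keep $2^{O(b)}$, by the rank-based approach~\cite{BCKN}.

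A tour stays connected after one failure. Asking for a network that survives $k-1$ failures gives the following classical problem, which has a \emph{vertex version} and an \emph{edge version}.

\defproblem{Euclidean $k$-Connectivity}{An integer $k\ge2$ and a set $P$ of $n>k$ points in $\RR^d$.}{Find a shortest simple $k$-vertex-connected (respectively, $k$-edge-connected) graph with vertex set $P$.}

Czumaj and Lingas gave an approximation scheme that uses Steiner points~\cite{CL98}, followed by schemes for the problem itself~\cite{CL99,CL00}. For general $k$ the running time, as recorded in their survey~\cite{CLsurvey}, is
\begin{equation}\label{eq:old}
 n\cdot(\log n)^{(k/\eps)^{O(d)}}\cdot 2^{2^{(k/\eps)^{O(d)}}}.
\end{equation}
For $k=2$ they achieve $2^{(1/\eps)^{O(d^2)}}n+(1/\eps)^{O(d)}n\log n$. The survey asks for faster schemes and for schemes that handle larger $k$. To our knowledge these bounds have not been improved. Both properties of tours are in doubt here: patching may create a small cut, and a partial solution has to remember much more than which loose ends are connected.

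\subparagraph{Problems Related to \textsc{Euclidean $k$-Connectivity}.}
If parallel edges are allowed in the edge version, there is a scheme that runs in $O(n\log n)$ time for fixed $k$ and $\eps$~\cite{CL00}. Non-uniform requirements are treated in~\cite{CLZ}. Degree constraints have been studied in general metrics, where constant-factor approximations are known~\cite{CFLY}. We will work with the following form of them.

\defproblem{Euclidean $k$-Connectivity with Degree Lists}{$P$ and $k$ as above, an integer $\Delta\ge k$, and a set $\Gamma_v\subseteq\{k,\dots,\Delta\}$ for each $v\in P$.}{Among the graphs as above in which every $v$ has its degree in $\Gamma_v$, find a shortest one.}

We call these graphs \emph{feasible}, and we assume that there is one. The case $k=\Delta=2$ is \textsc{Euclidean TSP}. The problem without degree constraints reduces to the case $\Gamma_v=\{k,\dots,5k\}$, as we show in Appendix~\ref{sec:red}.

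\subsection{Our results.}
\subparagraph{Approximation Scheme.}
Our main result brings the dependence on $\eps$ down to that of~\cite{KNW}, for every connectivity.

\begin{theorem}\label{thm:ptas}
For both versions of \textsc{Euclidean $k$-Connectivity} and every $0<\eps<1$, there is a Monte Carlo algorithm that finds a $(1+\eps)$-approximate solution in time
\[2^{k^{O(1)}/\eps^{d-1}}\,n+O(n\log n).\]
\end{theorem}

All our algorithms succeed with probability at least $2/3$ and never return an infeasible graph. Theorem~\ref{thm:ptas} removes one exponential from~\eqref{eq:old}, in both $1/\eps$ and $k$. For fixed $\eps$ it takes polynomial time up to $k=(\log n)^{\Omega(1)}$, whereas~\eqref{eq:old} does so up to $k=(\log\log n)^{\Omega(1)}$. It also improves the bound for $k=2$, and it extends to the variant with parallel edges (Appendix~\ref{sec:red}).

The proof has three parts. The first is a \emph{switching lemma}: among any $O(k\Delta^3)$ oriented edges of a $k$-connected graph of maximum degree $\Delta$, two admit a 2-opt move that preserves $k$-connectivity. This lets us patch without Steiner points and without changing any degree.

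The second is a certificate of $k$-connectivity that is suitable for dynamic programming. It consists of $k$ rooted subdigraphs, which may share edges and are verified by linear algebra. Certificates made of several branchings have been used for edge connectivity by Agrawal, Misra, Panolan and Saurabh~\cite{AMPS}, and across small separators, for strong connectivity and $2$-edge-connectivity, by Jabal Ameli, Koana, Nederlof and Wang~\cite{JKNW}. To capture vertex cuts we replace the branchings by systems of vector-valued flow equations.

The third is a version of the sparsity-sensitive patching of~\cite{KNW}. It acts on pairs of quadtree cells, and we analyze it with a martingale.

\subparagraph{Exact Algorithm.}
The switching lemma shows that an optimal solution has few long edges near any point. This is the hypothesis of the separator theorem of~\cite{BBKK}, and with our certificate we obtain the following.

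\begin{theorem}\label{thm:exact}
For fixed $k$, there is a Monte Carlo algorithm that solves both versions of \textsc{Euclidean $k$-Connectivity} in $2^{O(n^{1-1/d})}$ time.
\end{theorem}

\subparagraph{Degree Constraints.}
By Appendix~\ref{sec:red}, both theorems follow from the next one, which is what we prove.

\begin{theorem}\label{thm:lists}
For both versions of \textsc{Euclidean $k$-Connectivity with Degree Lists}, there are Monte Carlo algorithms that find
\begin{enumerate}
\item[(a)] a $(1+\eps)$-approximate solution in time $2^{\Delta^{O(1)}/\eps^{d-1}}n+O(n\log n)$;
\item[(b)] an optimal solution in time $2^{O(n^{1-1/d})}$, if $\Delta$ is fixed.
\end{enumerate}
\end{theorem}

A smaller order of growth in either exponent would give the same improvement for \textsc{Euclidean TSP}. The matching lower bounds for that problem (see~\cite{BBKK,KNW}) assume the Exponential Time Hypothesis or its gap version. Refutations of the hypothesis have recently been announced (see the discussion in~\cite{Bartlmae}), so we make no claim of optimality. Our proofs do not depend on this question.

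\subparagraph{Organization.}
Section~\ref{sec:switch} contains the switching lemma and Section~\ref{sec:dp} the dynamic program. The two parts of Theorem~\ref{thm:lists} are proved in Sections~\ref{sec:ptas} and~\ref{sec:exact}. Section~\ref{sec:future} lists some remaining questions.

\section{Switching Edges}\label{sec:switch}
This section shows that a $k$-connected graph of bounded degree can be rewired almost as freely as a tour.

\subsection{Preliminaries}
\begin{definition}[Cut]
A \emph{cut} is an ordered partition $X=(A,S,B)$ of the vertex set with $A,B\neq\emptyset$. In the edge version we also require $S=\emptyset$. An edge \emph{crosses} $X$ if it joins $A$ to $B$. The \emph{order} $\ord_G(X)$ is $|S|$ plus the number of edges of $G$ that cross $X$.
\end{definition}

By Menger's theorem, in either version, a simple graph on more than $k$ vertices is $k$-connected if and only if all its cuts have order at least $k$. This allows us to treat the two versions together.

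Three cuts $X_i=(A_i,S_i,B_i)$, $i=1,2,3$, give each vertex a \emph{pattern} in $\{A,S,B\}^3$. For $c\in\{ABB,BAB,BBA,AAA\}$, the \emph{corner} of $c$ is the following ordered partition. Its first part, the \emph{interior}, consists of the vertices with pattern $c$. Its second part consists of the vertices whose pattern arises from $c$ by replacing one or more letters by $S$. Its third part is the rest, which contains some $B_i$. So a corner with nonempty interior is a cut. We denote the four corners by $Y_1,Y_2,Y_3$ and $Y_0$, in the order listed. The next lemma adapts the familiar three-set inequality for edge cuts.

\begin{lemma}\label{lem:triple}
For every graph $H$ on the same vertices,
\begin{align}
\textstyle\sum_{i=1}^3\ord_H(Y_i)&\le\textstyle\sum_{i=1}^3\ord_H(X_i),\label{eq:three}\\
\textstyle\sum_{i=0}^3\ord_H(Y_i)&\le\textstyle\sum_{i=1}^3\ord_H(X_i)+|S_1\cap S_2\cap S_3|.\label{eq:four}
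\end{align}
\end{lemma}
\begin{proof}
An edge that crosses a corner has an end in its interior and crosses some $X_i$. It therefore crosses at most two corners. If it crosses two, it crosses two of the $X_i$, because any two of the four patterns differ in two places. A vertex that lies in $j\le2$ of the sets $S_i$ is in the second part of at most $j$ corners. A vertex in all three sets is in the second part of all four corners.
\end{proof}

\subsection{The Switching Lemma}
To \emph{switch} two oriented edges $(a,b)$ and $(a',b')$ means to replace them by $aa'$ and $bb'$. This preserves all degrees.

\begin{lemma}[Switching]\label{lem:switch}
There is an integer $M=O(k\Delta^3)$ with the following property. Let $G$ be a simple $k$-connected graph of maximum degree at most $\Delta$, where $k\ge2$. Among any $M$ edges of $G$, oriented arbitrarily, there are two whose switch gives a simple $k$-connected graph.
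\end{lemma}
\begin{proof}
Greedily choose an induced matching $e_1,\dots,e_m$ among the given edges, with $m\ge M/(2\Delta^2)$. Write $e_i=(a_i,b_i)$, and let $N_i$ consist of $a_i$, $b_i$ and their neighbors. Every vertex lies in at most $\Delta$ of the sets $N_i$. Switching two edges of the matching gives a simple graph. Suppose that for every pair $\{i,j\}$ this graph has a cut $X_{ij}=(A_{ij},S_{ij},B_{ij})$ of order less than $k$.

\subparagraph{The Cuts.}
Since $\ord_G(X_{ij})\ge k$, more of the two old edges than of the two new edges cross $X_{ij}$. Say $e_i$ crosses it, and name the sides so that $a_i\in A_{ij}$ and $b_i\in B_{ij}$. Then:
\begin{enumerate}
\item[(P1)] $\ord_{G-e_i-e_j}(X_{ij})\le k-1$;
\item[(P2)] $a_i,a_j\notin B_{ij}$ and $b_i,b_j\notin A_{ij}$;
\item[(P3)] each of $N_i$ and $N_j$ meets both $A_{ij}$ and $B_{ij}$.
\end{enumerate}
Property (P1) is immediate. If $a_j\in B_{ij}$, then $a_ia_j$ crosses, so $e_j$ must cross, and then $b_ib_j$ crosses too, which is impossible. The case $b_j\in A_{ij}$ is symmetric. This gives (P2). Property (P3) is clear for a crossing edge. If $e_j$ does not cross, then $\ord_G(X_{ij})=k$. Each vertex of $S_{ij}$ then has neighbors on both sides, since otherwise moving it to one side would lower the order. So (P3) follows from (P2).

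We say that $X_{ij}$ \emph{disturbs} an index $l\notin\{i,j\}$ if $N_l$ is contained in neither $A_{ij}$ nor $B_{ij}$, or if $e_l$ is a bridge of $G-S_{ij}$.

\begin{claim}
Each $X_{ij}$ disturbs at most $6k\Delta$ indices.
\end{claim}
\begin{proof}
Take $S=S_{ij}$ together with one end of each crossing edge. These are at most $k+1$ vertices. As $G[N_l]$ is connected, a set $N_l$ that avoids them lies on one side. So the first alternative holds for at most $(k+1)\Delta$ indices.

Let $F$ be the set of matching edges that are bridges of the connected graph $G-S$, and suppose that $|F|>4k\Delta$. Contracting the components of $G-S-F$ turns $G-S$ into a tree with edge set $F$. Mark the at most $k\Delta$ nodes that contain a neighbor of $S$. Every leaf is marked, since $G$ has no bridge. Hence fewer than $2k\Delta$ nodes are marked or have degree other than two. They divide the tree into fewer than $2k\Delta$ paths, and one of these has at least three edges. Two of its edges, $e_g$ and $e_h$, point in the same direction. Let $U$ be the union of the components between them, with $b_g,a_h\in U$, say.

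Only $e_g$ and $e_h$ leave $U$ in $G$, so $k=2$. A cycle through $e_g$ also uses $e_h$. Removing both leaves two disjoint paths, from $b_g$ to $a_h$ and from $b_h$ to $a_g$. By (P2), each contains a vertex of $S_{gh}$ or an edge crossing $X_{gh}$. This contradicts (P1).
\end{proof}

\subparagraph{A Homogeneous Set.}
By Ramsey's theorem there is an absolute constant $R$ such that every $8$-coloring of the triples of an $R$-set has a monochromatic $7$-set. Choose $M$ so that $m>6k\Delta R^3+2$. In a random $R$-set of indices, the expected number of triples $(i,j,l)$ for which $X_{ij}$ disturbs $l$ is at most $R^3\cdot6k\Delta/(m-2)<1$. Fix an $R$-set without such a triple. Color each triple $i<j<l$ in it by the side of $N_i$ in $X_{jl}$, the side of $N_j$ in $X_{il}$, and the side of $N_l$ in $X_{ij}$.

After renumbering, we obtain indices $1,\dots,7$ and sides $\alpha,\beta,\gamma\in\{A,B\}$ with the following property. For $i<j$, the set $N_l$ lies on side $\alpha$ of $X_{ij}$ if $l<i$, on side $\beta$ if $i<l<j$, and on side $\gamma$ if $l>j$. We may reverse the numbering. We may also exchange $A$ with $B$ while reversing all the $e_i$. This leaves two cases.

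\subparagraph{Case 1: $\beta=A$ and $\alpha=\gamma=B$.}
Consider the cuts $X_{13},X_{35},X_{57}$. The interiors of their corners $Y_1,Y_2,Y_3$ contain $N_2,N_4,N_6$, so these corners have order at least $k$ in $G$. By (P2), the patterns of $a_3$ and $a_5$ have at most one $B$, and the patterns of $b_3$ and $b_5$ have no $A$. Thus $e_3$ and $e_5$ cross none of the three corners, and the corners have the same orders in $H=G-e_3-e_5$. Now~\eqref{eq:three} and (P1) give $3k\le k+(k-1)+k$, a contradiction.

\subparagraph{Case 2: $\beta=\gamma=B$.}
We first find an index $c$ and a set $J$ of three other indices such that
\[N_{l'}\subseteq B_{cl}\ \text{ for all distinct } l,l'\in J,\qquad\text{and}\qquad\textstyle\bigcap_{l\in J}A_{cl}\neq\emptyset.\]
If $\alpha=A$, take $c=2$ and $J=\{3,4,5\}$; the intersection contains $N_1$. If $\alpha=B$, the first condition holds for every choice. Each of the $21$ cuts is crossed by one of its own two edges, so some $e_c$ crosses three cuts $X_{cl}$. For these the intersection contains $a_c$.

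Consider the three cuts $X_{cl}$, $l\in J$. All four corners have nonempty interior, by the displayed conditions and (P3). The pattern of $a_c$ has no $B$ and that of $b_c$ has no $A$, so $Y_0$ is the only corner that $e_c$ can cross. Put $S^*=\bigcap_{l\in J}S_{cl}$. Inequality~\eqref{eq:four} for $H=G-e_c$, together with (P1), gives
\[4k-1\le3k+|S^*|.\]
In the edge version this is already a contradiction. In the vertex version, (P1) now forces $|S^*|=k-1$ and $S_{cl}=S^*$ for all $l\in J$, and only $e_c$ and $e_l$ can cross $X_{cl}$.

Fix $l\in J$, and take the corner among $Y_1,Y_2,Y_3$ whose interior lies in $A_{cl}$. Its second part is $S^*$ and its order is at least $k$, so some edge crosses it. Such an edge crosses one of the three cuts. It is not $e_c$, and it is not $e_{l'}$ for $l'\in J\setminus\{l\}$, because $N_{l'}\subseteq B_{cl}$. Hence $e_l$ is the only crossing edge, and it is a bridge of $G-S^*$. But then $X_{cl'}$ disturbs $l$, a contradiction.
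\end{proof}

From now on $M\ge2$ is the number from Lemma~\ref{lem:switch}. We write $|e|$ or $|uv|$ for Euclidean length.

\begin{lemma}[Packing]\label{lem:pack}
In a shortest feasible graph, every cube of side $\lambda>0$ meets $O(M)$ edges of length at least $\lambda$.
\end{lemma}
\begin{proof}
On each such edge choose a point $x$ of the cube. Orient the edge as $(a,b)$ with $|ax|\ge\lambda/2$, and let $y$ be the point of the segment $ax$ at distance $\lambda/2$ from $x$. All these points lie in a cube of side $2\lambda$, which we split into $O(1)$ parts of diameter less than $\lambda/2$. Suppose that $M$ edges agree on the part containing $x$ and on the part containing $y$. Then two of them, $(a,b)$ and $(a',b')$, can be switched. This shortens the graph, because
\[|aa'|+|bb'|\le\bigl(|ay|+|yy'|+|y'a'|\bigr)+\bigl(|bx|+|xx'|+|x'b'|\bigr)<|ab|+|a'b'|.\qedhere\]
\end{proof}

\section{Dynamic Programming over Portals}\label{sec:dp}
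Both of our algorithms use the dynamic program of this section.

\subsection{Preliminaries}
\begin{definition}[Hierarchy]
A \emph{hierarchy of width $b$} is a rooted tree whose nodes, called \emph{clusters}, are subsets of $P$. The root is $P$, the leaves are the singletons, and each inner cluster is partitioned by its children, of which there are between $2$ and $2^d$. Each cluster $U$ has a family $\Pi(U)$ of at most $2^b$ \emph{portal lists}, which are multisets of at most $b$ points of $\RR^d$. The root has only the empty list. The lists of a leaf $\{v\}$ consist of $j$ copies of $v$, for $j\in\Gamma_v$. We assume $b\ge\Delta$.
\end{definition}

\begin{definition}[Routing]
An edge \emph{leaves} a set if exactly one of its ends lies in the set. A \emph{routing} of a graph assigns a point $x(e,U)$ to every cluster $U$ and every edge $e$ leaving $U$, so that the points assigned at $U$ form a list of $\Pi(U)$. The \emph{routed length} of $e=uv$ is the length of the polygonal path through the points $x(e,U)$, where $U$ runs along the tree path from $\{u\}$ to $\{v\}$, skipping its top node. The length of the routing is the sum of the routed lengths.
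\end{definition}

\begin{lemma}\label{lem:dp}
Given a hierarchy of width $b$, a randomized algorithm with running time $2^{O((k^2+\Delta)b)}n$ returns either a feasible graph or nothing. If some feasible graph has a routing of length $\lambda$, then with probability at least $9/10$ it returns a graph of length at most $\lambda$.
\end{lemma}

\subsection{A Linear Certificate}
Frank~\cite{Frank} described rooted $k$-connectivity by count matroids, and our equations are akin to Whiteley's representations of such matroids~\cite{Whiteley}. We prove what we need directly, using the embedding idea of Linial, Lov\'asz and Wigderson~\cite{LLW} in its directed form~\cite{CR}.

Fix a set of $k$ \emph{roots} in $P$ and a prime field $\FF$ with $10k^2n<|\FF|=O(k^2n)$. A vertex $v$ has potential \emph{half-edges} $(v,1),\dots,(v,\Delta)$. For each root $\rho$ we group the half-edges into \emph{channels}. In the vertex version, the half-edges at each $v\ne\rho$ form one channel. In all other cases a half-edge is a channel by itself. For each root and each of its channels, draw a vector in $\FF^k$ with independent, uniformly random \emph{nonzero} entries. Write $p^\rho_\eta$ for the vector of the channel of $\eta$. Also fix Vandermonde vectors $q_v\in\FF^\Delta$, $v\in P$, any $\Delta$ of which are linearly independent.

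A \emph{network} on $U\subseteq P$ is given by the following data. Each $v\in U$ has half-edges $(v,1),\dots,(v,j)$ for some $j\in\Gamma_v$. For every root $\rho\ne v$, exactly $k$ of them are \emph{selected for $\rho$}. Finally, some disjoint pairs of half-edges are \emph{joined} into edges. The other half-edges are \emph{open}. A network on $P$ without open half-edges is \emph{complete}; it defines a multigraph, possibly with loops.

A \emph{flow} in a network gives each half-edge $\eta$ vectors $\vin^\rho_\eta,\vout^\rho_\eta\in\FF^k$ for every root $\rho$, and vectors $\vin^0_\eta,\vout^0_\eta\in\FF^\Delta$, subject to these conditions:
\begin{enumerate}
\item $\vout^\rho_\eta$ is a multiple of $p^\rho_\eta$, and $\vin^\rho_\eta=0$ unless $\eta$ is selected for $\rho$.
\item At each $v\ne\rho$ we have $\sum_\eta\vin^\rho_\eta=\sum_\eta\vout^\rho_\eta$, summing over the half-edges at $v$.
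\item At each $v$, every $\vout^0_\eta$ is a multiple of $q_v$, and $\sum_\eta\vin^0_\eta=0$.
\item If two half-edges are joined, each in-vector of one equals the corresponding out-vector of the other.
\end{enumerate}
The flows form a vector space, and the components $0$ and $\rho$ (one for each root) do not interact. A complete network is \emph{rigid} if its only flow is zero.

\begin{lemma}\label{lem:sound}
For every choice of the random vectors, the graph of a rigid network is feasible.
\end{lemma}
\begin{proof}
The degrees are correct by definition. Suppose that two half-edges at $v$ form a loop or belong to parallel edges. Giving them the out-vectors $q_v$ and $-q_v$ yields a nonzero flow in component $0$. So the graph is simple.

Suppose that a cut $(A,S,B)$ has order less than $k$. Some root $\rho$ avoids $S$, and we may assume $\rho\in A$. For each of the $k|B|$ half-edges $\eta$ in $B$ selected for $\rho$, introduce an unknown $\omega_\eta$ and put $\vin^\rho_\eta=\vout^\rho_{\eta'}=\omega_\eta p^\rho_{\eta'}$, where $\eta'$ is joined to $\eta$. Let all other vectors be zero. Impose the following equations: $\omega_\eta=0$ whenever $\eta'$ is at a vertex of $A$; for each $u\in S$, the $\omega_\eta$ with $\eta'$ at $u$ sum to zero; and Condition~2 at all vertices of $B$ but one.

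These are fewer than $k+k(|B|-1)$ equations, so they have a nonzero solution. Condition~2 holds trivially on $A$. It holds on $S$, because all half-edges at $u\in S$ have the same vector. The sum of all in-vectors equals the sum of all out-vectors, and the vectors at $\rho$ vanish, so the condition also holds at the last vertex of $B$. As the $p^\rho_\eta$ are nonzero, we have found a nonzero flow.
\end{proof}

\begin{lemma}\label{lem:complete}
Every feasible graph is the graph of a complete network, chosen independently of the random vectors, that is rigid with probability at least $9/10$.
\end{lemma}
\begin{proof}
Number the half-edges arbitrarily. Component $0$ of a flow vanishes, since the vectors $q_u$ of the neighbors of any vertex are independent. Fix a root $\rho$.

\subparagraph{The Selection.}
We use a standard argument (cf.~\cite{Lovasz73}). Replace each edge by two opposite arcs, and delete the arcs entering $\rho$. For every cut with $\rho\in A$, the number of arcs from $A$ to $B$ plus $|S|$ is at least $k$. By Menger's theorem this property gives, for each $v\ne\rho$, a system of $k$ arc-disjoint paths from $\rho$ to $v$, which are internally disjoint in the vertex version. Take such a system and delete all other arcs entering $v$. The property persists: the paths witness it for cuts with $v\in B$, and the other cuts lose no arc. Doing this for every $v$ in turn, we obtain a digraph with the property in which each $v\neq\rho$ has in-degree $k$. Select the half-edges at the heads of its arcs.

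\subparagraph{The Determinant.}
Let $c(a)$ be the channel at the tail of an arc $a$, and $p_c$ the vector of channel $c$. Component $\rho$ of a flow is given by one scalar per arc, and Condition~2 is a square system of order $k(n-1)$ in these scalars. Its transpose has unknowns $y_v\in\FF^k$ for $v\ne\rho$. With $y_\rho=0$, it reads
\begin{equation}\label{eq:dual}
\langle p_{c(a)},y_v-y_u\rangle=0\qquad\text{for every arc }a=(u,v).
\end{equation}
We show that the determinant is a nonzero polynomial in the entries of the $p_c$. For this it suffices to find vectors over an extension field for which~\eqref{eq:dual} forces $y=0$.

Give the channels at $\rho$ vectors of indeterminates. With further indeterminates $w_{c,a}$, define the vectors of the other channels by
\begin{equation}\label{eq:harm}
p_c=\sum_{a\text{ entering }v}w_{c,a}\,p_{c(a)}\qquad\text{for every channel $c$ at a vertex $v\ne\rho$}.
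\end{equation}
The matrix of this system is the identity at $w=0$. So it is invertible over the field of rational functions.

For each $v\ne\rho$, the $k$ vectors $p_{c(a)}$ of the arcs entering $v$ are independent. To see this, take the $k$ paths from $\rho$ to $v$, and note that no two of their arcs have the same channel. Specialize $w_{c(a'),a}$ to $1$ whenever $a,a'$ are consecutive on a path, and all other $w_{c,a}$ to $0$. Specialize the vectors of the $k$ first arcs to the unit vectors. The matrix of~\eqref{eq:harm} becomes the identity minus a nilpotent matrix, so the specialization is defined. It gives the $k$ last arcs the unit vectors.

Now let $y$ satisfy~\eqref{eq:dual}, and put $h_c=\langle p_c,y_v\rangle$ for each channel $c$ at each vertex $v$. By~\eqref{eq:dual}, $\langle p_{c(a)},y_v\rangle=h_{c(a)}$ for every arc $a$ entering $v$. Hence the scalars $h_c$ satisfy the equations~\eqref{eq:harm}. They vanish at $\rho$, so they all vanish. Each $y_v$ is then orthogonal to $k$ independent vectors, and $y=0$.

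The product of the determinants of the $k$ roots has degree less than $k^2n$. By the Schwartz--Zippel lemma it is nonzero with probability at least $9/10$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:dp}}
\subparagraph{Representative Families.}
Consider networks on a fixed set $U$, each with a cost, whose open half-edges are labeled bijectively by a fixed set $\Lambda$. The values of a flow on the open half-edges form a vector in a space $W_\Lambda$ of dimension $2(k^2+\Delta)|\Lambda|$. These vectors form a subspace $\Sigma(\cN)$, the \emph{signature} of the network $\cN$. Call $\cN$ \emph{valid} if only the zero flow vanishes on all open half-edges.

A \emph{context} is a network on $P\setminus U$ together with a perfect matching on the union of $\Lambda$ and its open half-edges. It turns $\cN$ into a complete network. A subfamily \emph{represents} a family if, whenever a context makes a member of the family rigid, it makes a member of the subfamily of no greater cost rigid.

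We find small subfamilies by the exterior algebra method~\cite{Lovasz77,FLPS}. The flow conditions of a context, including those of the matching, allow a subspace $\Sigma'\subseteq W_\Lambda$ of values on the labels. The complete network is rigid if and only if three things hold: $\cN$ is valid, the context has no nonzero flow that vanishes on the labels, and $\Sigma(\cN)\cap\Sigma'=0$. Write $\wedge\Sigma$ for the wedge product of a basis of $\Sigma$. The last condition says that $(\wedge\Sigma(\cN))\wedge(\wedge\Sigma')\ne0$, and this expression is linear in $\wedge\Sigma(\cN)$.

To \emph{reduce} a family, discard the invalid networks and scan the others in order of nondecreasing cost. Keep a network if its vector $\wedge\Sigma(\cN)$ is not in the span of the earlier ones. By linearity, the result represents the family. It has at most $2^{\dim W_\Lambda}$ members.

\subparagraph{Dynamic Programming.}
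For each cluster $U$ and list $x\in\Pi(U)$ we compute a family $DP(U,x)$ of networks on $U$, labeled by the entries of $x$. At a leaf we take all possible selections, with all half-edges open and cost zero.

For an inner cluster, try every choice of one list for each child. Start with all disjoint unions of one network from each of the corresponding families, adding the costs. Then remove the labels of the children by two operations:
\begin{itemize}
\item join two half-edges that carry labels of the children;
\item replace a label of a child by an unused entry of $x$.
\end{itemize}
Each operation costs the distance between the two points involved. We keep one family for each set of current labels, and process these sets in order of decreasing number of child labels. We reduce each family before using it. Finally, $DP(U,x)$ is the reduced union, over all choices, of the families labeled by exactly the entries of $x$. At the root, valid means rigid, and we return the graph of a cheapest network if there is one.

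\subparagraph{Correctness.}
The output is feasible by Lemma~\ref{lem:sound}. Its length is at most its cost, by the triangle inequality. Given a feasible graph with a routing of length $\lambda$, take the network of Lemma~\ref{lem:complete}. Without reductions, the algorithm would build this network at cost $\lambda$. A context for the result of an operation, combined with the other operands, is a context for any one operand. So by induction each reduced family represents its unreduced counterpart. If the network is rigid, the algorithm therefore finds a rigid network of cost at most $\lambda$.

\subparagraph{Running Time.}
For each network we store only its cost, a basis of its signature, and pointers to its operands. The signature of a disjoint union is the direct sum. For a join, we intersect the signature with the equations of Condition~4 and project onto the remaining labels. The result is valid exactly if this projection is injective. The coordinates of $\wedge\Sigma$ are minors of the basis matrix. There are fewer than $2n$ clusters. Each requires $2^{O(b)}$ families with $O(b)$ labels, and hence $2^{O((k^2+\Delta)b)}$ time. This proves Lemma~\ref{lem:dp}.

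\section{The Approximation Scheme}\label{sec:ptas}
To prove Theorem~\ref{thm:lists}(a), we construct a random hierarchy of small width in which some feasible graph has a nearly optimal routing.

\subsection{Preliminaries}
\paragraph*{Rounding.}
Here the input points may coincide. Translate them so that their bounding box has its lower corner at the origin, and scale them to diameter $\Delta n^2/\eps$. Round all coordinates down to multiples of $n$, and add $i$ to the first coordinate of point number $i\in\{0,\dots,n-1\}$. Each point moves by $O(n)$. So the length of every feasible graph changes by $O(\Delta n^2)=O(\eps\,\OPT)$. (If the diameter is zero we skip the scaling, as every feasible graph is optimal.) We may thus assume that $P$ consists of distinct integer points in $[0,L)^d$, where $L=O(\Delta n^2/\eps)$ is a power of two.

\paragraph*{Spanner.}
In $O(n\log n)$ time we compute a graph $T$ on $P$ with $O(n)$ edges, of length at most a constant times that of a minimum spanning tree, in which any two points $u,v$ are joined by a path of length at most $2|uv|$~\cite{GLN}. Its length is $O(\OPT)$. Like the auxiliary graphs in~\cite{KNW,MZ}, it supplies portals where the solution is sparse.

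For the analysis, fix an optimal graph $G$. Fix an order of the edges of $G$ and $T$ in which those of $G$ come first. An edge of both graphs is listed twice. The algorithm uses only the order on $T$.

\paragraph*{Random Grids.}
A \emph{scale} is a power of two in $[1,L]$. The letters $s,t,\mu,\sigma,\tau$ always denote scales. Choose $z\in\{0,\dots,L-1\}^d$ uniformly at random. The \emph{$\tau$-cells} are the cubes $z+\tau(a+[0,1)^d)$ for $a\in\mathbb Z^d$. They depend only on $z\bmod\tau$. Write $[u]_\tau$ for the lower corner of the $\tau$-cell containing $u$, so that $[u]_1=u$ for integer points. The \emph{$\tau$-type} of an edge is the unordered pair of $\tau$-cells containing its ends. Let $s(e)$ be the largest scale at which the ends of $e$ lie in different cells.

Put $D=d-1$. Let $r=\Theta(M/\eps)$ be a power of two and let $b=\Theta(M^2r^D)$, both with sufficiently large constants.

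\paragraph*{The Hierarchy.}
The clusters are $P$ and the nonempty intersections of $P$ with cells, ordered by inclusion. We associate each cluster other than $P$ with the smallest cell $C$ that defines it. For each of the $3^d-1$ cells $C'$ of the same size that touch $C$, take the first edge of $T$ between $C$ and $C'$, if there is one. We call its end in $C$ a \emph{guide point} of $C$.

The cells inside $C$ form a $2^d$-ary tree with root $C$. To obtain a portal list for an inner cluster other than $P$, choose a subtree that contains the root and has at most $b$ cells. Then choose a multiset of at most $b$ points among the lower corners of these cells and the guide points of $C$. There are $2^{O(b)}$ subtrees, and $2^{O(b)}$ multisets for each, so the width is $O(b)$. Following every point and every edge of $T$ through all scales, we build the hierarchy in time $O(n\log L)+2^{O(b)}n$.

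\begin{lemma}\label{lem:structure}
For every $z$ there is a feasible graph with a routing of length at most $\OPT+\xi(z)$, where $\xi\ge0$ and $\EE[\xi]=O(M/r)\cdot\OPT$.
\end{lemma}

By Markov's inequality, $\xi\le\eps\,\OPT$ with probability at least $9/10$. Since $b=O(M^{d+1}/\eps^{d-1})$ and $M=O(\Delta^4)$, Lemmas~\ref{lem:dp} and~\ref{lem:structure} give Theorem~\ref{thm:lists}(a), after dividing $\eps$ by a constant. It remains to prove Lemma~\ref{lem:structure}.

\subsection{Charges and Bundles}
We first give each edge $e$ of $G$ and $T$ two charges, which will pay for the patching. Let $\theta(e)$ be the least scale at which $e$ has the same type as an earlier edge, or $\infty$ if there is none. Define
\[
\varphi(e)=\min\Bigl\{\theta(e),\frac{s(e)^2}{r^2\,\theta(e)}\Bigr\}\ \text{ if }\theta(e)\le s(e),\qquad\varphi(e)=0\ \text{ otherwise.}
\]
Let $\psi(e)=s(e)/r^2$ if no edge of $T$ has the same $s(e)$-type as $e$, and $\psi(e)=0$ otherwise.

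\begin{lemma}\label{lem:charge}
$\EE[\varphi(e)+\psi(e)]=O(|e|/r)$.
\end{lemma}
\begin{proof}
Let $e=uv$ and $Z_\tau=\|[u]_\tau-[v]_\tau\|_1$. Then $Z_\tau/\tau$ is the number of hyperplanes of the $\tau$-grid that separate the cells of $u$ and $v$. Given $z\bmod\tau$ with $\tau<L$, each of them belongs to the $2\tau$-grid with probability $1/2$. So $(Z_\tau)$ is a martingale. For $s\ge\tau$, the event $s(e)=s$ implies $Z_s\ge s$, and hence has conditional probability at most $Z_\tau/s$. The event $\theta(e)=\tau$ is determined by $z\bmod\tau$. Therefore
\[
\EE[\varphi(e)]\le\sum_\tau\EE\bigl[\mathbf 1_{\theta(e)=\tau}Z_\tau\bigr]\sum_{s\ge\tau}\min\Bigl\{\frac\tau s,\frac{s}{r^2\tau}\Bigr\}
\le\frac4r\sum_\tau\EE\bigl[\mathbf 1_{\theta(e)=\tau}Z_L\bigr]\le\frac4r\,\|u-v\|_1 .
\]

If $s(e)=s$ and $\psi(e)\ne0$, then a shortest path from $u$ to $v$ in $T$ has a vertex in a third $s$-cell. So two hyperplanes of the $s$-grid meet the cube of side $4|e|$ centered at $u$. For $s>8|e|$ they have different directions, and this has probability $O(|e|^2/s^2)$. Thus $\EE[\psi(e)]\le\sum_s(s/r^2)\cdot O(\min\{1,|e|^2/s^2\})=O(|e|/r^2)$.
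\end{proof}

Group the edges $e$ of $G$ by the scale $s(e)$ and their $s(e)$-type. We call the classes \emph{bundles}. A bundle $\cB$ with scale $s$ consists of all edges of $G$ between two $s$-cells, and these cells lie in a common cube of side $2s$. Let $\cB^+$ consist of all edges of $G$ and $T$ between the two cells. The sets $\cB^+$ are pairwise disjoint.

Fix a bundle $\cB$ with scale $s$. For $\tau\le s$, let $n_\tau$ be the number of $\tau$-types in $\cB$. Counting the first edge of each type gives
\begin{equation}\label{eq:count}
n_\tau=|\{e\in\cB:\theta(e)>\tau\}|.
\end{equation}
The numbers $n_\tau$ are nonincreasing, with $n_s=1$ and $n_{\tau/2}\le4^dn_\tau$.

All edges of $\cB$ meet an axis-parallel hyperplane between the two cells. The relevant part of it is covered by $O((s/\tau)^D)$ cubes of side $\tau$. By Lemma~\ref{lem:pack}, each cube meets $O(M)$ edges of length at least $\tau$. The shorter edges that meet it have $O(1)$ types. So for some $\kappa\ge1$ with $\kappa=O(M)$, the same for all bundles,
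\begin{equation}\label{eq:upper}
n_\tau\le\kappa\,(s/\tau)^D.
\end{equation}

Following the principle of~\cite{KNW}, we give a sparser bundle a finer grid. Let $t$ be the least scale with
\[n_t\le\kappa\,(r^2t/s)^D.\]
By~\eqref{eq:upper}, $t\le\max\{1,s/r\}$. The defining inequality persists for all $\tau\ge t$, so
\begin{equation}\label{eq:tree}
\sum_{t\le\tau\le s}n_\tau\le\kappa\sum_\tau\min\{s/\tau,\ r^2\tau/s\}^D=O(Mr^D).
\end{equation}
If $t>1$, then the inequality fails at $t/2$, which gives
\begin{equation}\label{eq:lower}
n_t=\Omega\bigl(\kappa\,(r^2t/s)^D\bigr).
\end{equation}

Call $\cB$ \emph{guided} if $\cB^+$ contains an edge of $T$ and all edges of $\cB^+$ have the same $t$-type. Its \emph{guide} is then the first edge of $T$ in $\cB^+$. The \emph{resolution} $\mu$ of a guided bundle is the least scale at which all edges of $\cB^+$ have the same type. The resolution of any other bundle is $\mu=t$. In both cases $\mu\le t$.

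\begin{lemma}\label{lem:pay}
If $t>1$, then $\sum_{\tau\le\mu}\tau n_\tau=O\bigl(\sum_{e\in\cB^+}(\varphi(e)+\psi(e))\bigr)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:count},
\[\sum_{\tau\le\mu}\tau n_\tau\le\sum_{e\in\cB:\ \theta(e)\le\mu}\theta(e)+2\mu n_\mu.\]
Since $\mu\le t\le s/r$, an edge of $\cB^+$ with $\theta(e)\le\mu$ has $\varphi(e)=\theta(e)$. It remains to pay for $\mu n_\mu$. There are three cases.

\emph{The bundle is guided.} Then $n_\mu=1$ and $|\cB^+|\ge2$. By the minimality of $\mu$, some edge of $\cB^+$ has $\theta(e)=\mu$, and so $\varphi(e)=\mu$.

\emph{The bundle is not guided and $n_t\ge2$.} Let $\tau$ be the least scale with $n_\tau\le n_t/2$. Then $t<\tau\le s$, and $n_t/2<n_{\tau/2}\le\kappa(2s/\tau)^D$. With~\eqref{eq:lower} this gives $t=O(s^2/(r^2\tau))$. By~\eqref{eq:count}, at least $n_t/2$ edges of $\cB$ have $t<\theta(e)\le\tau$. Each of them has $\varphi(e)\ge\min\{t,s^2/(r^2\tau)\}=\Omega(t)$.

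\emph{The bundle is not guided and $n_t=1$.} Now~\eqref{eq:lower} gives $t=O(s/r^2)$. If $\cB^+$ has no edge of $T$, then every $e\in\cB$ has $\psi(e)=\Omega(t)$. Otherwise $\cB^+$ has a $t$-type that does not occur in $\cB$. The first edge of this type has $t<\theta(e)\le s$, and so $\varphi(e)\ge\min\{t,s/r^2\}=\Omega(t)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:structure}}
\subparagraph{Patching.}
We process the bundles one after another. For a bundle with resolution $\mu$, orient all its edges from one of its two cells to the other, and run rounds $\tau=2,4,\dots,\mu$. In round $\tau$, as long as $M$ surviving edges of the bundle have the same $\tau$-type, apply Lemma~\ref{lem:switch} to them in the current graph and switch two of them. Each new edge has both ends in one $\tau$-cell. New edges belong to no bundle and are not switched again. All parameters, such as $n_\tau$ and $\mu$, continue to refer to the original graph $G$.

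The final graph $G'$ is feasible. After round $\tau$, fewer than $M$ edges of each $\tau$-type survive in the bundle. This also holds initially for $\tau=1$, since $G$ is simple.

\subparagraph{The Routing.}
A switch only changes how half-edges are paired. So each half-edge of $G'$ is a half-edge $(e,u)$ of $G$, where $u$ is an end of $e$. Let $h(e)$ be the round in which $e$ is switched, and let $h(e)=s(e)$ if it is never switched. Let $\mu$ be the resolution of the bundle of $e$. For $\sigma\le h(e)$, the \emph{position} of $(e,u)$ at scale $\sigma$ is
\[
x_\sigma=\begin{cases}
[u]_\sigma&\text{if }\sigma\le\mu,\\
[u]_\mu&\text{if $\sigma>\mu$ and the bundle is not guided},\\
\text{the end of the guide in the $\mu$-cell of $u$}&\text{if $\sigma>\mu$ and the bundle is guided}.
\end{cases}
\]
This is an integer point in the $\sigma$-cell of $u$, and $x_1=u$. The \emph{portal} of $(e,u)$ at scale $\sigma$ is $[x_\sigma]_{\sigma/r}$ if $r<\sigma\le|e|$, and $x_\sigma$ otherwise.

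Suppose that an edge of $G'$ leaves a $\sigma$-cell $C$, and let $(e,u)$ be its half-edge in $C$. Then $e$ was not switched in any round $\tau\le\sigma$, as the new edge would lie inside $C$. It follows that $\sigma\le h(e)\le s(e)$, so $e$ leaves $C$ as well. If $C$ is associated with a cluster, we route the edge at that cluster through the portal of $(e,u)$ at scale $\sigma$.

\subparagraph{The Portal Lists.}
At the leaves and at the root the lists are correct. For any other cluster, with $\sigma$-cell $C$, we count the portals and the cells of a subtree that contains them.

By Lemma~\ref{lem:pack}, only $O(M)$ of the half-edges in question have $|e|\ge\sigma$. Each of their portals is the lower corner of a cell of side $\max\{1,\sigma/r\}$. Together with their ancestors in $C$, these are $O(M\log r)$ cells.

Every other $e$ ends in one of the $3^d-1$ cells $C'$ that touch $C$. Fix $C'$. The edges of $G$ between $C$ and $C'$ lie in a single bundle, and there are three possibilities.
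\begin{itemize}
\item If $\sigma\le\mu$, then fewer than $M$ of them survive round $\sigma$. Their portal is the lower corner of $C$.
\item If $\sigma>\mu$ and the bundle is guided, then fewer than $M$ of them survive. Here $\cB^+$ is exactly the set of edges of $G$ and $T$ between $C$ and $C'$, so their portal is a guide point of $C$.
\item If $\sigma>\mu$ and the bundle is not guided, then $\mu=t$ and at most $Mn_t$ of them survive. Their portals are lower corners of $t$-cells. These cells and their ancestors in $C$ number at most $\sum_{\tau\ge t}n_\tau$.
\end{itemize}
By~\eqref{eq:tree}, there are $O(M^2r^D)$ portals and $O(Mr^D)$ cells in total. Both numbers are at most $b$, so we have defined a routing.

\subparagraph{The Length.}
The \emph{travel} of a half-edge is the length of the polygonal path $x_1,x_2,x_4,\dots,x_{h(e)}$. For an edge of $G'$, concatenate the paths of its two half-edges, connecting their last points by a segment. For a new edge the two last points coincide. For a surviving edge $e$ their distance is at most $|e|$ plus the two travels. So the concatenated paths have total length at most $\OPT$ plus twice the total travel.

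Replacing positions by portals adds $O(\sum_{\sigma\le|e|}\sigma/r)=O(|e|/r)$ for each half-edge $(e,u)$, and thus $O(\OPT/r)$ in total. The routing visits a subsequence of the resulting points, so it is no longer.

In a bundle with $t=1$, no half-edge moves. In any other bundle, at most $Mn_{\tau/2}$ edges enter round $\tau$, and their half-edges move by $O(\tau)$ from scale $\tau/2$ to scale $\tau$. In a guided bundle, fewer than $M$ edges make one more move, of length $O(\mu)$. The travel in the bundle is therefore $O(M\sum_{\tau\le\mu}\tau n_\tau)$. By Lemma~\ref{lem:pay} we may take
\[\xi=O(\OPT/r)+O(M)\sum_{e}\bigl(\varphi(e)+\psi(e)\bigr),\]
where $e$ ranges over the edges of $G$ and $T$. Both graphs have length $O(\OPT)$, so Lemma~\ref{lem:charge} gives $\EE[\xi]=O(M/r)\cdot\OPT$. This proves Lemma~\ref{lem:structure}, and with it Theorem~\ref{thm:lists}(a).

\section{The Exact Algorithm}\label{sec:exact}
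In this section $\Delta$ is fixed, and we prove Theorem~\ref{thm:lists}(b).

\subsection{Preliminaries}
A set of segments has the \emph{packing property} if, for every axis-parallel cube of side $\lambda$, only $O(1)$ segments of length at least $\lambda$ have exactly one end in the cube, and only $O(1)$ segments of length at least $\lambda/4$ lie in it. By Lemma~\ref{lem:pack}, every set of edges of an optimal graph has this property.

\begin{lemma}[Separator theorem of~\cite{BBKK}]\label{lem:sep}
Given a set $U$ of $m$ points in $\RR^d$, one can compute in time $2^{O(m^{1-1/d})}$ an axis-parallel cube and a collection of $2^{O(m^{1-1/d})}$ \emph{candidate sets}, each of $O(m^{1-1/d})$ segments on $U$, such that:
\begin{itemize}
\item at most $\frac{4^d}{4^d+1}m$ points of $U$ lie in the cube, and at most that many lie outside it;
\item every set of segments on $U$ that has the packing property, and in which each segment has exactly one end in the cube, is a candidate set.
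\end{itemize}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:lists}(b)}
Split $P$ recursively by Lemma~\ref{lem:sep}. Clusters of constant size are split arbitrarily, with all sets of segments as candidates. To obtain a portal list for an inner cluster $U$, choose one candidate set at each proper ancestor of $U$. Then list, with multiplicity, the ends of the chosen segments that lie in $U$. The sizes of the ancestors decrease geometrically. So each list has $O(n^{1-1/d})$ points, and there are $2^{O(n^{1-1/d})}$ lists. This is a hierarchy of width $O(n^{1-1/d})$.

Let $G$ be optimal. At each inner cluster, the edges of $G$ between its two children form a candidate set. An edge leaves $U$ if and only if it has an end in $U$ and belongs to this set for a proper ancestor of $U$. Hence we obtain a routing by letting $x(e,U)$ be the end of $e$ in $U$. Its length is $\OPT$, and Lemma~\ref{lem:dp} completes the proof.

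\section{Future Research Directions}\label{sec:future}
We close with three questions that our methods do not answer. The first arises because the vectors in our certificate are random.

\begin{question}
Can the running time of Theorem~\ref{thm:exact}, and the dependence on $\eps$ in Theorem~\ref{thm:ptas}, be achieved deterministically?
\end{question}

The constant in Lemma~\ref{lem:switch} comes from Ramsey's theorem and is enormous, so our algorithms are not practical as they stand. For a tour, three edges suffice.

\begin{question}
What is the least possible value of $M$ in Lemma~\ref{lem:switch}?
\end{question}

Finally, our uncrossing uses that every cut has the same requirement.

\begin{question}
Is the running time $2^{O(1/\eps^{d-1})}n^{O(1)}$ possible when each point has its own bounded connectivity requirement, as in~\cite{CLZ}?
\end{question}

\begin{thebibliography}{99}\small
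\bibitem{AMPS} A.~Agrawal, P.~Misra, F.~Panolan, and S.~Saurabh. Fast exact algorithms for survivable network design with uniform requirements. \emph{Algorithmica}, 84, 2022.
\bibitem{Arora} S.~Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J. ACM}, 45(5), 1998.
\bibitem{Bartlmae} S.~Bartlmae. Inapproximability of Euclidean Steiner tree. arXiv:2611.24611, 2026.
\bibitem{BBKK} M.~de Berg, H.~L. Bodlaender, S.~Kisfaludi-Bak, and S.~Kolay. An ETH-tight exact algorithm for Euclidean TSP. \emph{SIAM J. Comput.}, 52, 2023. arXiv:1807.06933.
\bibitem{BBM} D.~Bienstock, E.~F. Brickell, and C.~L. Monma. On the structure of minimum-weight $k$-connected spanning networks. \emph{SIAM J. Discrete Math.}, 3(3), 1990.
\bibitem{BCKN} H.~L. Bodlaender, M.~Cygan, S.~Kratsch, and J.~Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. \emph{Inf. Comput.}, 243, 2015.
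\bibitem{CFLY} Y.~H. Chan, W.~S. Fung, L.~C. Lau, and C.~K. Yung. Degree bounded network design with metric costs. \emph{SIAM J. Comput.}, 40(4), 2011.
\bibitem{CR} J.~Cheriyan and J.~H. Reif. Directed $s$-$t$ numberings, rubber bands, and testing digraph $k$-vertex connectivity. \emph{Combinatorica}, 14, 1994.
\bibitem{CL98} A.~Czumaj and A.~Lingas. A polynomial time approximation scheme for Euclidean minimum cost $k$-connectivity. In \emph{ICALP}, 1998.
\bibitem{CL99} A.~Czumaj and A.~Lingas. On approximability of the minimum-cost $k$-connected spanning subgraph problem. In \emph{SODA}, 1999.
\bibitem{CL00} A.~Czumaj and A.~Lingas. Fast approximation schemes for Euclidean multi-connectivity problems. In \emph{ICALP}, 2000.
\bibitem{CLsurvey} A.~Czumaj and A.~Lingas. Minimum $k$-connected geometric networks. In \emph{Encyclopedia of Algorithms}. Springer, 2008.
\bibitem{CLZ} A.~Czumaj, A.~Lingas, and H.~Zhao. Polynomial-time approximation schemes for the Euclidean survivable network design problem. In \emph{ICALP}, 2002.
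\bibitem{FLPS} F.~V. Fomin, D.~Lokshtanov, F.~Panolan, and S.~Saurabh. Efficient computation of representative families with applications in parameterized and exact algorithms. \emph{J. ACM}, 63(4), 2016.
\bibitem{Frank} A.~Frank. Rooted $k$-connections in digraphs. \emph{Discrete Appl. Math.}, 157, 2009.
\bibitem{GLN} J.~Gudmundsson, C.~Levcopoulos, and G.~Narasimhan. Fast greedy algorithms for constructing sparse geometric spanners. \emph{SIAM J. Comput.}, 31(5), 2002.
\bibitem{JKNW} A.~Jabal Ameli, T.~Koana, J.~Nederlof, and S.~Wang. New parameterized and exact exponential time algorithms for strongly connected Steiner subgraph. arXiv:2604.25585, 2026.
\bibitem{KNW} S.~Kisfaludi-Bak, J.~Nederlof, and K.~W\k{e}grzycki. A Gap-ETH-tight approximation scheme for Euclidean TSP. In \emph{FOCS}, 2021. arXiv:2011.03778.
\bibitem{LLW} N.~Linial, L.~Lov\'asz, and A.~Wigderson. Rubber bands, convex embeddings and graph connectivity. \emph{Combinatorica}, 8, 1988.
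\bibitem{Lovasz73} L.~Lov\'asz. Connectivity in digraphs. \emph{J. Combin. Theory Ser. B}, 15, 1973.
\bibitem{Lovasz77} L.~Lov\'asz. Flats in matroids and geometric graphs. In \emph{Combinatorial Surveys}. Academic Press, 1977.
\bibitem{Mitchell} J.~S.~B. Mitchell. Guillotine subdivisions approximate polygonal subdivisions: A simple polynomial-time approximation scheme for geometric TSP, $k$-MST, and related problems. \emph{SIAM J. Comput.}, 28(4), 1999.
\bibitem{MZ} T.~M\"omke and H.~Zhou. A linear time Gap-ETH-tight approximation scheme for Euclidean TSP. arXiv:2411.02585, 2024.
\bibitem{RS} S.~B. Rao and W.~D. Smith. Approximating geometrical graphs via ``spanners'' and ``banyans''. In \emph{STOC}, 1998.
\bibitem{Whiteley} W.~Whiteley. A matroid on hypergraphs, with applications in scene analysis and geometry. \emph{Discrete Comput. Geom.}, 4, 1989.
\end{thebibliography}

\appendix
\section{Reducing \textsc{Euclidean $k$-Connectivity} to Bounded Degree}\label{sec:red}
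\begin{lemma}
Both versions of \textsc{Euclidean $k$-Connectivity} have an optimal solution of maximum degree at most $5k$.
\end{lemma}
\begin{proof}
There is nothing to prove if $n<2k$. For $n\ge2k$ and weights that satisfy the triangle inequality, Bienstock, Brickell and Monma~\cite{BBM} showed that some minimum-weight $k$-vertex-connected spanning graph has all degrees in $\{k,k+1\}$. This settles the vertex version.

For the edge version we must keep the graph simple, and we argue directly. Let $G$ be an optimal solution with the fewest edges. Suppose that $x$ has degree greater than $5k$, and fix a neighbor $a_0$ of $x$. The edge $xa_0$ crosses a cut of order $k$, since otherwise it could be deleted. So $x$ and $a_0$ have at most $k-1$ common neighbors, and more than $4k$ neighbors $a\ne a_0$ of $x$ are not adjacent to $a_0$.

For each such $a$, replacing $xa_0$ and $xa$ by $a_0a$ gives a simple graph with fewer edges and no greater length. This graph is not $k$-edge-connected. Hence $G$ has a cut $(A_a,\emptyset,B_a)$ of order at most $k+1$ with $a_0,a\in A_a$ and $x\in B_a$. The set $A_a$ contains at most $k-1$ further neighbors of $x$. Say that $a$ and $a'$ \emph{conflict} if $a'\in A_a$ or $a\in A_{a'}$. The conflict graph has an orientation with out-degrees at most $k-1$, so it is $(2k-1)$-colorable. Thus there are three such neighbors without a conflict.

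Apply~\eqref{eq:four} to their three cuts and $H=G-xa_0$. The interiors of $Y_1,Y_2,Y_3$ each contain one of the three neighbors, and they contain neither $x$ nor $a_0$. The interior of $Y_0$ contains $a_0$. Each of the three cuts has order at most $k$ in $H$. We obtain $3k+(k-1)\le3k$, which contradicts $k\ge2$.
\end{proof}

To allow parallel edges in the edge version of Theorem~\ref{thm:ptas}, replace every point by $k+1$ coincident copies. An optimal multigraph needs no multiplicity above $k$. It lifts to a simple $k$-edge-connected graph of the same length: put a clique on the copies of each point, and give parallel edges distinct pairs of copies. Conversely, contracting the copies preserves both the length and $k$-edge-connectivity.

\end{document}
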